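\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,shuffle}
\usepackage[margin=24mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\h}{\mathfrak H}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dm}{\mathfrak{dm}}
\newcommand{\ls}{\mathfrak{ls}}
\newcommand{\Zf}{{\mathcal Z^{\mathrm f}}}
\newcommand{\ZAf}{{\mathcal Z_{\mathcal A}^{\mathrm f}}}
\newcommand{\ZAw}[1]{{\mathcal Z_{\mathcal A,#1}}}
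\newcommand{\ZAfw}[1]{{\mathcal Z_{\mathcal A,#1}^{\mathrm f}}}
\newcommand{\Zbarf}{{\overline{\mathcal Z}^{\mathrm f}}}
\newcommand{\za}[1]{\zeta_{\mathcal A}(#1)}
\newcommand{\zf}[1]{\zeta^{\mathrm f}(#1)}
\newcommand{\zaf}[1]{\zeta_{\mathcal A}^{\mathrm f}(#1)}
\newcommand{\zsf}[1]{\zeta_{\mathcal S}^{\mathrm f}(#1)}
\newcommand{\zzf}[1]{\mathfrak z^{\mathrm f}(#1)}
\newcommand{\Dk}{\mathcal D_k}
\newcommand{\Dtk}{\widetilde{\mathcal D}_k}

\title[Formal finite multiple zeta values of depth four]
{A short proof of the depth-four theorem for formal finite multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M32; Secondary 11F11}
\keywords{finite multiple zeta values, symmetric multiple zeta values, formal double zeta space, double shuffle Lie algebra}

\begin{document}

\begin{abstract}
Bachmann and Risan identified the space of formal finite multiple zeta values of even weight and depth at most four with a quotient of the formal double zeta space. We give a short proof of this theorem. The reductions in low depth are read off from one identity of noncommutative series. Injectivity follows from a symmetry lemma and Racinet's theorem on the double shuffle Lie algebra, without motives or period polynomials. The same identity and the same lemma prove the parity theorem in depth at most four and the formal version of Yasuda's theorem.
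\end{abstract}

\maketitle

\section{Introduction}

For positive integers $k_1,\ldots,k_d$, the \emph{finite multiple zeta value} of weight $k_1+\cdots+k_d$ and depth $d$ is
\[
 \za{k_1,\ldots,k_d}
 =\Biggl(\sum_{p>m_1>\cdots>m_d>0}\frac{1}{m_1^{k_1}\cdots m_d^{k_d}}\bmod p\Biggr)_p
 \in\mathcal A=\prod_{p\text{ prime}}\ZZ/p\ZZ\bigg/\bigoplus_{p\text{ prime}}\ZZ/p\ZZ .
\]
Kaneko and Zagier~\cite{KZ} expect that every relation among these values follows from the stuffle product and the linear shuffle relations. Bachmann and Risan~\cite{BR} study the algebra $\ZAf$ of symbols $\zaf{k_1,\ldots,k_d}$ subject to these two families alone. Their central result, Main Theorem~\ref{main:iso} below, determines its part of even weight and depth at most four. The aim of this note is a simpler proof of that result. The argument gives all four main theorems of~\cite{BR}, which we now recall.

Let $\Zbarf$ be the algebra of formal multiple zeta values modulo $\zf2$, and let $\zsf{k_1,\ldots,k_d}\in\Zbarf$ be the formal symmetric values.

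\begin{mainthm}\label{main:kz}
Sending $\zaf{k_1,\ldots,k_d}$ to $\zsf{k_1,\ldots,k_d}$ defines a surjective homomorphism $\varphi:\ZAf\to\Zbarf$ of graded algebras. The algebras of classical finite and symmetric multiple zeta values are quotients of $\ZAf$.
\end{mainthm}

We write $\Fil_d\ZAfw{k}$ and $\Fil_d\ZAw{k}$ for the spans of the formal and of the classical finite values of weight $k$ and depth at most $d$.

\begin{mainthm}\label{main:parity}
If $k\geq1$, $1\leq d\leq4$ and $k\equiv d\pmod 2$, then $\Fil_d\ZAfw{k}=\Fil_{d-1}\ZAfw{k}$.
\end{mainthm}

Let $k\geq4$ be even and $I=\{3,5,\ldots,k-3\}$. The \emph{formal double zeta space} $\Dk$ of~\cite{GKZ} has generators $Z_k$, $Z_{r,s}$, $P_{r,s}$ for $r,s\geq1$, $r+s=k$, and relations
\begin{align}\label{eq:Dk}
 P_{r,s}=Z_{r,s}+Z_{s,r}+Z_k
 =\sum_{a+b=k}\left[\binom{a-1}{r-1}+\binom{a-1}{s-1}\right]Z_{a,b}.
\end{align}
Let $\Dtk$ be its quotient by $Z_k$, $Z_{1,k-1}$ and the $P_{r,s}$ with $r,s$ even. For $r\in I$ and $s=k-r$, define $H_{r,s}\in\Dtk$ by
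\begin{align}\label{eq:H}
 2H_{r,s}={}&(rs-r+1)Z_{r,s}+(rs+s-1)Z_{s,r}+(s+1)Z_{s+1,r-1}-(r+1)Z_{r+1,s-1}\notag\\
 &+\sum_{\ell\in I}\left(\binom{k-\ell}{s}-\binom{k-\ell}{r}\right)P_{\ell,k-\ell}.
\end{align}

\begin{mainthm}\label{main:iso}
For every even $k\geq4$ the following statements hold.
\begin{enumerate}[(i)]
\item The space $\Dtk$ is spanned by the $H_{r,k-r}$ with $r\in I$.
\item There is an isomorphism $\beta_k^{\mathrm f}:\Dtk\to\Fil_4\ZAfw{k}$ with $\beta_k^{\mathrm f}(H_{r,s})=\zaf{r-1,1,s-1,1}$.
\end{enumerate}
\end{mainthm}

Let $\mathcal S_k$ denote the space of cusp forms of weight $k$ for $\SL_2(\ZZ)$.

\begin{mainthm}\label{main:classical}
For even $k\geq4$ there is a surjection $\beta_k:\Dtk\to\Fil_4\ZAw{k}$ with $\beta_k(H_{r,s})=\za{r-1,1,s-1,1}$. These values span $\Fil_4\ZAw{k}$, and their space of linear relations has dimension at least $\dim\mathcal S_k$.
\end{mainthm}

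In~\cite{BR}, the evaluations in depths one and two, the parity theorem and a reduction formula in depth three come from separate computations, and $\beta_k^{\mathrm f}$ is then constructed by binomial sums. Injectivity is proved in the motivic realization. It uses a depth-refined proposition of Yasuda~\cite{Y}, the dimension formula for motivic double zeta values and the period-polynomial theorem of~\cite{GKZ}. The account in \cite[Section~7.5.4]{B} also takes the motivic route.

Our proof rests on two observations. First, the stuffle antipode can be written with the substitution $x\mapsto-x$, $y\mapsto x+y$, which respects the shuffle product. It therefore turns the linear shuffle relation for the letter $y$ into a relation for the letter $x$, valid in every depth (Lemma~\ref{lem:key}). The three lowest components of this relation give the formulas in depths one, two and three, and Main Theorem~\ref{main:parity} follows at once. Three specializations of the depth-three formula then give $\beta_k^{\mathrm f}$ and its values on the $H_{r,s}$.

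Second, if the symmetric values of a solution of the double shuffle relations modulo products vanish, then a divided difference of its lowest component is a symmetric polynomial, and this forces the solution to be zero (Lemma~\ref{lem:symmetry}). This lemma gives the surjectivity of $\varphi$ and is the main step for the injectivity of $\beta_k^{\mathrm f}$. Its statement is a dual form of Yasuda's theorem, and the reduction to the cyclic invariance of a divided difference goes back to~\cite{Y}. Other proofs of Yasuda's theorem are due to Kina~\cite{Ki} and Seki~\cite{S}, and we claim no priority for the short proof included here.

No result of \cite{BR,Ki,S,Y} is used. The general facts that we quote are stated in Section~\ref{sec:prelim}. The only deep one is Racinet's theorem, which is needed solely for the injectivity of $\beta_k^{\mathrm f}$. We prove Main Theorem~\ref{main:kz} in Section~\ref{sec:symmetric}, Main Theorem~\ref{main:parity} in Section~\ref{sec:parity}, and Main Theorems~\ref{main:iso} and~\ref{main:classical} in Section~\ref{sec:double}. We do not revisit the explicit passage from period polynomials to relations given in~\cite{BR}.

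\section{Words, series and formal multiple zeta values}\label{sec:prelim}

\subsection{Words}

Put $\h=\QQ\langle x,y\rangle$, $\h^1=\QQ+\h y$, $\h^0=\QQ+x\h y$ and $z_k=x^{k-1}y$. The weight of a word is its length. Let $\shuffle$ be the shuffle product on $\h$, and let $*$ be the stuffle product on $\h^1$, given by
\[
 z_aw*z_bv=z_a(w*z_bv)+z_b(z_aw*v)+z_{a+b}(w*v).
\]
A shuffle or stuffle of two nonempty words is called \emph{proper}. We set $R(z_{k_1}\cdots z_{k_d})=z_{k_d}\cdots z_{k_1}$. For a word $w\in\h^1$, let $w^\star$ be obtained by replacing every $y$ except the last by $x+y$. It is the sum of all words obtained from $w$ by contractions $z_az_b\to z_{a+b}$, including $w$ itself. With deconcatenation, $(\h^1,*)$ is a Hopf algebra, and its antipode identity~\cite{HI} reads
\begin{align}\label{eq:antipode}
 \sum_{i=0}^d(-1)^i(z_{k_i}\cdots z_{k_1})^\star*(z_{k_{i+1}}\cdots z_{k_d})=0\qquad(d\geq1).
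\end{align}

The algebra $\ZAf$ is the quotient of $(\h^1,*)$ by the ideal generated by the \emph{linear shuffle relations}
\begin{align}\label{eq:linear-shuffle}
 w\shuffle v-(-1)^{\wt(w)}R(w)v\qquad(w,v\in\h^1\text{ words}).
\end{align}
The class of $w=z_{k_1}\cdots z_{k_d}$ is $\zaf{w}=\zaf{k_1,\ldots,k_d}$. The case $v=1$ is the \emph{reversal relation} $\zaf{R(w)}=(-1)^{\wt(w)}\zaf w$. The classical finite values satisfy the defining relations \cite[Section~8]{K}, so they give a homomorphism $\pi_{\mathcal A}:\ZAf\to\mathcal A$.

\subsection{Series}

We identify a linear map $S$ from $\h$ to a commutative $\QQ$-algebra with the noncommutative series $\sum_uS(u)u$, and similarly for maps defined on $\h^1$. The part of $S$ with exactly $n$ letters $y$ is denoted by $S_n$ and is also written as
\[
 S_n(X_0,\ldots,X_n)=\sum_{a_0,\ldots,a_n\geq0}S(x^{a_0}yx^{a_1}\cdots yx^{a_n})X_0^{a_0}\cdots X_n^{a_n}.
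\]
Let $\nabla$ be the sum of the partial derivatives in all variables. The map $u\mapsto S(x\shuffle u)$ has the components $\nabla S_n$. A series is killed by $\nabla$ if and only if it is invariant under simultaneous translation of its variables.

\subsection{Formal multiple zeta values}

Let $\Zf$ be the quotient of $(\h^0,*)$ by the extended double shuffle relations of~\cite{IKZ}, let $\zf n$ be the class of $z_n$, and put $\Zbarf=\Zf/\zf2\Zf$. The quotient map $\h^0\to\Zbarf$ extends to a shuffle homomorphism $\Phi$ on $\h$ with $\Phi(x)=\Phi(y)=0$, and to a stuffle homomorphism $\Phi_*$ on $\h^1$ with $\Phi_*(y)=0$. Let $\Phi_\shuffle$ be the restriction of $\Phi$ to $\h^1$. By \cite[Theorem~2]{IKZ}, the extended double shuffle relations are equivalent to these two product rules together with
\begin{align}\label{eq:reg}
 \Phi_\shuffle=\Gamma(y)\Phi_*,\qquad
 \Gamma(y)=\exp\Biggl(\sum_{n\geq2}\frac{(-1)^n}{n}\zf ny^n\Biggr).
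\end{align}
They imply Euler's recursion $(2n+1)\zf{2n}=2\sum_{0<j<n}\zf{2j}\zf{2n-2j}$ for $n\geq2$, see \cite[Theorem~1]{GKZ}. Hence $\zf{2n}=0$ in $\Zbarf$, and $\Gamma(-y)\Gamma(y)=1$.

For $k\geq3$, let $\dm_k$ be the space of $\psi\in\h$ of weight $k$ such that $\psi$ vanishes on proper shuffles and
\[
 \psi_*=\psi|_{\h^1}+\frac{(-1)^{k-1}}{k}\psi(z_k)y^k
\]
vanishes on proper stuffles. The components $\psi_n$ are then translation invariant, and $\psi_0=0$. Let $\mm\subset\Zbarf$ be the ideal of elements of positive weight. The conditions on $\psi$ are the relations above modulo $\mm^2$. Thus $\dm_k$ is the dual of the weight-$k$ part of $\mm/\mm^2$, the linear form $\lambda_\psi$ attached to $\psi$ being given by $\lambda_\psi(\Phi)=\psi$. We extend $\lambda_\psi$ by zero to the other weights.

\begin{thm}[{Racinet \cite[Sections~3--5]{Ra}}]\label{thm:racinet}
\leavevmode
\begin{enumerate}[(i)]
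\item The space $\bigoplus_k\dm_k$ is closed under the Ihara bracket $\{\psi,\chi\}=d_\psi\chi-d_\chi\psi+[\psi,\chi]$, where $d_\psi$ is the derivation with $d_\psi x=0$ and $d_\psi y=[y,\psi]$.
\item For every odd $n\geq3$ there is a $\sigma_n\in\dm_n$ with $\sigma_n(z_n)=1$.
\item The algebra $\Zbarf$ is a polynomial algebra on homogeneous generators.
\end{enumerate}
\end{thm}

In the notation of~\cite{Ra}, this Lie algebra is $\mathfrak{dmr}_0$, and $\Zbarf$ is the coordinate ring of $\mathrm{DMR}_0$. The elements in~(ii) go back to Drinfeld, and (iii) is due to \'Ecalle.

\section{Formal symmetric multiple zeta values}\label{sec:symmetric}

Let $\dagger$ be the anti-automorphism of $\h^1$ with $z_n^\dagger=(-1)^nz_n$. By \eqref{eq:reg} and $\Gamma(-y)\Gamma(y)=1$, we may define the \emph{formal symmetric values} by either of the products
\begin{align}\label{eq:symmetric}
 \sum_{w}\zsf w\,w=\Phi_*^\dagger\Phi_*=\Phi_\shuffle^\dagger\Phi_\shuffle .
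\end{align}
Regularizing with $y\mapsto T$, as in~\cite{BR}, multiplies $\Phi_*$ and $\Phi_\shuffle$ on the left by $e^{Ty}$ and does not change these products. The coefficient of a word $a_1\cdots a_n$ in $\Phi^{-1}$ is $(-1)^n\Phi(a_n\cdots a_1)$. Cutting $yw$ at each of its letters $y$, we therefore get the well-known expression
\begin{align}\label{eq:adjoint}
 \zsf w=\Psi(yw),\qquad\Psi=\Phi^{-1}y\Phi .
\end{align}
The next proof is the standard one, see \cite{J,KZ}.

\begin{prop}\label{prop:phi}
The homomorphism $\varphi:\ZAf\to\Zbarf$ is well defined.
\end{prop}

\begin{proof}
The series $\Phi_*^\dagger\Phi_*$ is a convolution of two stuffle homomorphisms, so it is one as well. Let $w,v\in\h^1$ be words, and write $w=a_n\cdots a_1$ with $a_i\in\{x,y\}$. Then
\[
 y(w\shuffle v)=\sum_{i=0}^n(-1)^{n-i}(a_i\cdots a_1)\shuffle(a_{i+1}\cdots a_nyv),
\]
because the sum telescopes when each shuffle is expanded by its first letter. As $\Phi$ is group-like, $\Psi$ is a Lie series and vanishes on proper shuffles. Only the term $i=0$ survives under $\Psi$, and it equals $(-1)^nyR(w)v$. By \eqref{eq:adjoint}, the symmetric values vanish on \eqref{eq:linear-shuffle}.
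\end{proof}

\begin{lem}\label{lem:symmetry}
Let $k\geq3$, let $0\neq\psi\in\dm_k$, and let $d$ be minimal with $\psi_d\neq0$. Then $\lambda_\psi\circ\varphi$ does not vanish on $\Fil_{d+1}\ZAfw{k}$.
\end{lem}

\begin{proof}
Suppose that it vanishes. Since $\lambda_\psi(\Psi)=y\psi-\psi y$, formula \eqref{eq:adjoint} gives
\[
 \psi_n(X_1,\ldots,X_n,0)=\psi_n(0,X_1,\ldots,X_n)\qquad(n\leq d+1).
\]
By translation invariance, $\psi_d$ and $\psi_{d+1}$ are thus invariant under cyclic permutations of their variables. Take a further variable $W$ and put
\[
 D_i=\frac{\psi_d(X_0,\ldots,X_d)-\psi_d(X_0,\ldots,X_d)|_{X_i=W}}{X_i-W}\qquad(0\leq i\leq d).
\]
The maps $\psi_*$ and $\psi$ agree on words of $\h^1$ of depth at most $d+1$, because $\psi(z_k)\neq0$ implies $d+1=2<k$. Hence the vanishing of $\psi_*$ on the products $z_a*(z_{k_1}\cdots z_{k_d})$ gives
\[
 \sum_{i=0}^d\psi_{d+1}(X_0,\ldots,X_{i-1},W,X_i,\ldots,X_d)+\sum_{i=0}^{d-1}D_i=0,
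\]
first for $X_d=0$ and then in general by translation. The first sum and $D_0+\cdots+D_d$ are both invariant under cyclic permutations of $X_0,\ldots,X_d$. Therefore so is $D_d$. But $D_d$ is also symmetric in $X_d$ and $W$, so it is symmetric in all $d+2$ variables.

Let $d\geq2$. The relations $\psi_*(z_{k_1}*\cdots*z_{k_d})=0$ say that the symmetrization of $\psi_d$ over $X_0,\ldots,X_{d-1}$ is zero. The same then holds for $D_d$, and hence $D_d=0$. So $\psi_d$ does not depend on $X_d$, and by cyclic invariance it is constant. Its symmetrization being zero, we get $\psi_d=0$, a contradiction.

If $d=1$, then $\psi_1=c(X_0-X_1)^{k-1}$ with $c\neq0$. At $(X_0,X_1,W)=(1,0,0)$ and $(0,1,0)$, the polynomial $D_1$ takes the values $(1-k)c$ and $(-1)^{k-1}c$. These differ for $k\geq3$, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:kz}]
The algebra $\Zbarf$ is zero in weights one and two. By Lemma~\ref{lem:symmetry}, the symmetric values of positive weight span $\mm/\mm^2$, so $\varphi$ is surjective by induction on the weight. The two classical quotients are given by $\pi_{\mathcal A}$ and by $\varphi$ followed by evaluation at real multiple zeta values modulo $\zeta(2)$.
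\end{proof}

\section{Low depth and parity}\label{sec:parity}

Let $\theta$ be the automorphism of $\h$ with $\theta(x)=-x$ and $\theta(y)=x+y$. Define two series with coefficients in $\ZAf$ by
\[
 M(u)=\zaf{uy},\qquad N(u)=M(\theta u)\qquad(u\in\h).
\]
Thus $M_{d-1}$ is the usual generating series of the values of depth $d$. If the word $uy$ has weight $k$ and depth $d$, then
\begin{align}\label{eq:N-star}
 N(u)=(-1)^{k-d}\zaf{(uy)^\star}.
\end{align}
For $a\in\QQ x+\QQ y$ and a series $S$, define the series $T_aS$ by
\[
 (T_aS)(u)=S(au+a\shuffle u+ua).
\]

\begin{lem}\label{lem:key}
One has
\begin{align}
 M+N&=-NyM,\label{eq:MN}\\
 T_xM&=-T_{x+y}(NyM).\label{eq:key}
\end{align}
\end{lem}

\begin{proof}
By reversal and \eqref{eq:N-star}, the class of $(-1)^i(z_{k_i}\cdots z_{k_1})^\star$ for $i\geq1$ is $N(v)$, where $vy=z_{k_1}\cdots z_{k_i}$. So \eqref{eq:MN} is the antipode identity \eqref{eq:antipode}.

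The relation \eqref{eq:linear-shuffle} for the words $y$ and $uy$ is $(yu+y\shuffle u+uy)y$, which shows that $T_yM=0$. Being a linear substitution of the letters, $\theta$ respects shuffles, and $\theta(x+y)=y$. Hence $T_{x+y}N=0$. Now apply $T_{x+y}=T_x+T_y$ to \eqref{eq:MN}.
\end{proof}

In commuting variables, with $\delta_iS=(S-S|_{X_i=0})/X_i$, the two operators are
\begin{align*}
 (T_xS)_n&=(\nabla+\delta_0+\delta_n)S_n,\\
 (T_yS)_n&=S_{n+1}(0,X_0,\ldots,X_n)+\sum_{i=0}^nS_{n+1}(X_0,\ldots,X_i,X_i,\ldots,X_n)+S_{n+1}(X_0,\ldots,X_n,0).
\end{align*}
For $n\geq1$ it follows that $X_0X_nT_xS_n=\nabla(X_0X_nS_n)-X_nS_n|_{X_0=0}-X_0S_n|_{X_n=0}$. Consequently,
\begin{align}\label{eq:integrate}
 T_xS_n=0\quad\Longrightarrow\quad
 \partial_{X_0}\partial_{X_n}(X_0X_nS_n)\text{ is translation invariant}.
\end{align}

Write $B=M_1$ and $A=M_2$ for the generating series in depths two and three. The following proposition contains the low-depth evaluations and the depth-three reduction of~\cite{BR}.

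\begin{prop}\label{prop:low-depth}
\leavevmode
\begin{enumerate}[(i)]
\item All values of depth one vanish.
\item There is an odd series $G(t)=\sum_{n\geq3}\zzf nt^n$ with coefficients in $\ZAf$ such that
\begin{align}\label{eq:depth-two}
 XY\,B(X,Y)=G(Y-X)-G(Y)+G(X).
\end{align}
Thus $\zaf{a,b}=(-1)^a\binom{a+b}{a}\zzf{a+b}$, and this is zero in even weight.
\item With $h(X,Z)=XZ\,A(X,0,Z)$, one has
\begin{multline}\label{eq:depth-three}
 XZ\bigl(A(X,Y,Z)+YB(X,Y)B(Y,Z)\bigr)\\
 =h(X-Y,Z-Y)-h(-Y,Z-Y)-h(X-Y,-Y)+h(-Y,-Y).
\end{multline}
\end{enumerate}
\end{prop}

\begin{proof}
Reversal gives $\zaf1=0$. For $k\geq2$, the coefficient of $x^{k-2}$ in \eqref{eq:key} expresses $(k+1)\zaf k$ by products $\zaf a\zaf{k-a}$, and (i) follows by induction. Now \eqref{eq:MN} gives $N_0=0$ and $N_1=-M_1$, so that
\begin{align}\label{eq:leading}
 -NyM=M_1yM_1+(\text{words with at least four letters }y).
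\end{align}
The next two components of \eqref{eq:key} are therefore
\[
 T_xB=0,\qquad T_xA=T_y(M_1yM_1).
\]

By (i) and the stuffle product, $B(Y,X)=-B(X,Y)$. In particular $B(X,X)=0$, and $B$ is odd by reversal. By \eqref{eq:integrate} we can write $\partial_X\partial_Y(XYB)=-G''(Y-X)$ with an odd series $G$ divisible by $t^3$. Both sides of \eqref{eq:depth-two} then have the same mixed derivative and vanish for $X=0$ and for $Y=0$. This proves~(ii).

The series $M_1yM_1$ corresponds to $B(X_0,X_1)B(X_2,X_3)$. Since $B(X,X)=0$, we obtain
\[
 T_xA=B(X,Y)B(Y,Z)-B(X,0)B(Y,Z)-B(X,Y)B(0,Z).
\]
On the other hand, by the Leibniz rule and $T_xB=0$, the operator $T_x$ sends $YB(X,Y)B(Y,Z)$ to
\[
 B(X,Y)B(Y,Z)-\bigl(B(X,Y)-B(X,0)\bigr)B(Y,Z)-B(X,Y)\bigl(B(Y,Z)-B(0,Z)\bigr),
\]
which is $-T_xA$. So \eqref{eq:integrate} shows that $\partial_X\partial_Z$ of the left-hand side of \eqref{eq:depth-three} is translation invariant. Translating $Y$ to $0$, we see that it equals $(\partial_X\partial_Zh)(X-Y,Z-Y)$. The right-hand side has the same mixed derivative, and both sides vanish for $X=0$ and for $Z=0$. This proves~(iii).
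\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:parity}]
Let $w$ have weight $k$ and depth $d\equiv k\pmod2$, so that the sign in \eqref{eq:N-star} is $+1$. For $d\leq3$, equations \eqref{eq:MN} and \eqref{eq:leading} give $\zaf w+\zaf{w^\star}=0$, and $w^\star-w$ has lower depth. For $d=4$ the contractions of depth at most two vanish, and the same equations give
\begin{multline}\label{eq:depth-four}
 2\zaf{a,b,c,e}=\zaf{a,b}\zaf{c,e}\\
 -\zaf{a+b,c,e}-\zaf{a,b+c,e}-\zaf{a,b,c+e}.
\end{multline}
The product is zero or a multiple of some $\zzf r\zzf s$ with $r,s\geq3$ odd. By \eqref{eq:depth-three}, all coefficients of $B(X,Y)B(Y,Z)$ are linear combinations of values of depth three. The coefficient of $X^{r-2}Y^0Z^{s-2}$ is $\zaf{r-1,1}\zaf{1,s-1}=-rs\,\zzf r\zzf s$, which finishes the proof.
\end{proof}

\section{The reduced double zeta space}\label{sec:double}

Fix an even $k\geq4$. Linear maps from $\Dtk$ to a vector space correspond to pairs of polynomials
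\[
 F(X,Y)=\sum_{i=1}^{k-1}f_iX^{i-1}Y^{k-i-1},\qquad
 P(X,Y)=\sum_{r\in I}p_rX^{r-1}Y^{k-r-1}
\]
with coefficients in that space which satisfy
\begin{align}\label{eq:double-shuffle}
 F(X,Y)+F(Y,X)=P(X,Y),\qquad F(X,Y)+F(X,X-Y)=P(X-Y,Y).
\end{align}
The map attached to $(F,P)$ sends $Z_{i,k-i}$ to $f_i$ for $i\geq2$, $P_{r,k-r}$ to $p_r$ for $r\in I$, and $P_{1,k-1}=P_{k-1,1}$ to $-f_1$. Indeed, \eqref{eq:double-shuffle} is the generating series of \eqref{eq:Dk}, once the terms with $P_{1,k-1}$ are moved to the left, where they take the place of the vanishing symbol $Z_{1,k-1}$.

Let $U_k\subset\Dtk$ be the span of the $P_{r,k-r}$ with $r\in I$. The dual of $\Dtk/U_k$ is then the space $\ls_k$ of homogeneous $F\in\QQ[X,Y]$ of degree $k-2$ with
\begin{align}\label{eq:ls}
 F(Y,X)=-F(X,Y)=F(X,X-Y).
\end{align}

\subsection{The elements \texorpdfstring{$H_{r,s}$}{H(r,s)}}

The following is the triangularity argument of~\cite{BR}, arranged so that no invariant theory is needed.

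\begin{proof}[Proof of Main Theorem~\ref{main:iso}(i)]
Consider a linear form on $\Dtk$ which kills all $H_{r,s}$. Since $H_{r,s}+H_{s,r}=rsP_{r,s}$, it is given by some $F\in\ls_k$. By \eqref{eq:ls} we have $f_{k-i}=-f_i$ and $F(X,0)=-F(X,X)=0$, so $f_1=f_{k-1}=0$. Put $f_0=f_k=0$ and
\[
 e_r=(k-r+1)f_{r-1}+(k-2)f_r+(r+1)f_{r+1}\qquad(r=1,3,\ldots,k-1).
\]
For $r\in I$ this is the image of $-2H_{r,k-r}$, hence zero. Moreover $e_1=2f_2=-e_{k-1}$. Antisymmetry gives $\sum_if_i=\sum_{i\text{ even}}f_i=0$, and so
\[
 -2(k-2)f_2=\sum_{r\text{ odd}}re_r=(k-2)\sum_iif_i+k\sum_{i\text{ even}}f_i=(k-2)\,\partial_XF(1,1).
\]
But $F(X,1)=F(X-1,X)$ by \eqref{eq:ls}, whence $\partial_XF(1,1)=f_2$. Therefore $f_2=0$, and all $e_r$ vanish.

Suppose that $F\neq0$, and let $i$ be minimal with $f_i\neq0$. The lowest power of $X$ in $F(X,Y)=-F(X,X-Y)$ gives $f_i=(-1)^if_i$, so $i$ is even. Then $0=e_{i-1}=if_i$, a contradiction.
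\end{proof}

\subsection{The map \texorpdfstring{$\beta_k^{\mathrm f}$}{beta}}

From now on, $A$ and $h$ denote the parts of these series whose coefficients have even weight. Formula \eqref{eq:depth-three} remains true, since $B$ only involves odd weights. Consider the even series
\[
 Q(X,Y)=YA(X,Y,Y).
\]

\begin{lem}\label{lem:Q}
One has
\begin{multline}\label{eq:AQ}
 XZ\bigl(A(X,Y,Z)+YB(X,Y)B(Y,Z)\bigr)\\
 =XQ(X,Y)+ZQ(Z,Y)-(X-Z)Q(X-Z,Y-Z)
\end{multline}
and
\begin{align}\label{eq:Q}
 Q(X,Y)+Q(X,X-Y)=0,\qquad Q(X,Y)+Q(Y,X)=-\tfrac12XYB(X,Y)^2.
\end{align}
\end{lem}

\begin{proof}
In even weight, the stuffle expansion of $\zaf a\zaf{b,c}=0$ reads
\begin{align}\label{eq:stuffle-three}
 A(X,Y,Z)+A(Y,X,Z)+A(Y,Z,X)=0.
\end{align}
Thus $A(Y,Y,Y)=0$, and \eqref{eq:depth-three} at $X=Z=Y$ gives $h(-Y,-Y)=0$. At $Z=Y$ it now gives $XQ(X,Y)=-h(X-Y,-Y)$. The series $h$ is odd, and it is symmetric by reversal. Hence \eqref{eq:depth-three} turns into \eqref{eq:AQ}.

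Setting $X=0$ in \eqref{eq:AQ} and using that $Q$ is even, we get the first equation in \eqref{eq:Q}. Setting $Z=X$, we get $XA(X,Y,X)-XYB(X,Y)^2=2Q(X,Y)$. This is the second equation, because $XA(X,Y,X)=-2Q(Y,X)$ by \eqref{eq:stuffle-three}.
\end{proof}

It remains to correct $Q$ by products. Let $g(t)=G(t)/t$, an even series, and abbreviate $a=g(X)$, $b=g(Y)$, $c=g(X-Y)$. We put
\begin{align}\label{eq:F}
 F(X,Y)=Q(X,Y)+\frac{Y}{2X}(b-c)^2+bc-\frac{c^2}{2}.
\end{align}
This is a power series, since $X$ divides $b-c$. Apart from the terms not involving $X$, its coefficients are the coordinates used in~\cite{BR}, whose finite versions were introduced by Kina~\cite{Ki}.

\begin{prop}\label{prop:beta}
The part of degree $k-2$ of $F$, together with $p_r=\zzf r\zzf{k-r}$, defines a surjection $\beta_k^{\mathrm f}:\Dtk\to\Fil_4\ZAfw{k}$. It sends $H_{r,s}$ to $\zaf{r-1,1,s-1,1}$.
\end{prop}

\begin{proof}
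By \eqref{eq:depth-two}, $XYB(X,Y)=X(a-c)-Y(b-c)$. Together with \eqref{eq:Q} this gives
\begin{align*}
 F(X,Y)+F(Y,X)&=(a-c)(b-c)+(a+b)c-c^2=ab,\\
 F(X,Y)+F(X,X-Y)&=\tfrac12(b-c)^2+2bc-\tfrac12(b^2+c^2)=bc.
\end{align*}
These are the equations \eqref{eq:double-shuffle} for $P=g(X)g(Y)$, so $\beta_k^{\mathrm f}$ is defined. Its image contains the $p_r$ and the weight-$k$ coefficients of $F$, hence those of $Q$, hence those of $A$ by \eqref{eq:AQ}. By Main Theorem~\ref{main:parity} the map is surjective.

Write $\equiv$ for equality up to a series in $Y$ alone. Since $B(Y,0)=G'(Y)/Y$, the coefficient of $Z^1$ in \eqref{eq:AQ} gives
\[
 XA(X,Y,0)\equiv\nabla(XQ)-\bigl(G(Y-X)+G(X)\bigr)\frac{G'(Y)}{Y}.
\]
By \eqref{eq:F} we have $XQ=XF+G(Y-X)g(Y)-\frac12Yb^2-\frac12(Y-X)c^2$. As $\nabla$ kills series in $Y-X$, it follows that $\nabla(XQ)\equiv\nabla(XF)+G(Y-X)g'(Y)$. Therefore
\[
 XA(X,Y,0)\equiv\nabla(XF)-G(Y-X)\frac{g(Y)}{Y}-G(X)\frac{G'(Y)}{Y}.
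\]
For $r\in I$ and $s=k-r$, the coefficient of $X^sY^{r-2}$ is
\begin{align}\label{eq:triple}
 \zaf{s,r-1,1}=(s+1)f_{s+1}+(r-1)f_s+\sum_{\ell\in I}\binom{k-\ell}{s}p_\ell-rp_r.
\end{align}
Finally, \eqref{eq:depth-four}, followed by \eqref{eq:stuffle-three} and reversal, gives
\begin{align*}
 2\zaf{r-1,1,s-1,1}&=rs\,p_r-\zaf{r,s-1,1}-\zaf{r-1,s,1}-\zaf{r-1,1,s}\\
 &=rs\,p_r-\zaf{r,s-1,1}+\zaf{s,r-1,1}.
\end{align*}
Insert \eqref{eq:triple} for both triples and use $p_r=p_s=f_r+f_s$. The result is the image of \eqref{eq:H}.
\end{proof}

\subsection{Injectivity and dimension}

Let $V$ be the space of homogeneous polynomials of degree $k-2$ in $\QQ[X,Y]$. Through $X=X_0-X_2$ and $Y=X_1-X_2$, we regard its elements as translation-invariant polynomials in $X_0,X_1,X_2$. The transpositions $(01)$ and $(02)$ of the variables send $E(X,Y)$ to $E(Y,X)$ and $E(X,X-Y)$. Hence $\ls_k=\Alt(V)$, where $\Alt$ is the signed sum over the six permutations.

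The next lemma is known from the work of Ihara and Takao (see~\cite{I}) and of Goncharov~\cite{G}. We include a direct proof, which uses the action of $\mathrm{GL}_2(\ZZ)$ in the manner of~\cite{GKZ}.

\begin{lem}\label{lem:lift}
Every element of $\ls_k$ is the component $\psi_2$ of some $\psi\in\dm_k$.
\end{lem}

\begin{proof}
For $r\in I$ and $s=k-r$, put $u_{ij}=(X_i-X_j)^{r-1}$ and $v_{ij}=(X_i-X_j)^{s-1}$. The elements of Theorem~\ref{thm:racinet} satisfy $(\sigma_r)_1=u_{01}$ and $(\sigma_s)_1=v_{01}$. Their bracket lies in $\dm_k$, and
\[
 \{\sigma_r,\sigma_s\}_2=v_{02}(u_{12}-u_{01})-u_{02}(v_{12}-v_{01})+u_{01}v_{12}-v_{01}u_{12}
 =-\Alt(X^{r-1}Y^{s-1}).
\]
It suffices to show that these polynomials span $\ls_k$. Let $\lambda$ be a linear form on $\ls_k$ which kills them, and put $\mu=\lambda\circ\Alt$. Then $\mu$ also kills $X^{k-2}$ and $Y^{k-2}$, each of which is fixed by a transposition. So $\mu$ kills all monomials with even exponents, and it changes sign under $E\mapsto E(X,-Y)$. It also changes sign under $E\mapsto E(X,X-Y)$. Hence it kills all differences $E(X,X+Y)-E(X,Y)$. By triangularity these span the multiples of $X$ in $V$. As $\mu(Y^{k-2})=0$, we get $\mu=0$ and $\lambda=0$.
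\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:iso}(ii)]
By Proposition~\ref{prop:beta}, it is enough to show that $\alpha=\varphi\circ\beta_k^{\mathrm f}$ is injective.

For odd $n\geq3$ we have $\Fil_2\ZAfw{n}=\QQ\,\zzf n$, so Lemma~\ref{lem:symmetry} for $\sigma_n$ gives $\varphi(\zzf n)\notin\mm^2$. Having distinct weights, the elements $\varphi(\zzf n)$ are linearly independent modulo $\mm^2$, and hence algebraically independent by Theorem~\ref{thm:racinet}(iii). So the products $\alpha(P_{r,k-r})$ with $r\in I$ and $r\leq k/2$ are linearly independent, and $\alpha$ is injective on $U_k$.

Since $\alpha(U_k)\subset\mm^2$, we have a linear map
\[
 \dm_k\longrightarrow(\Dtk/U_k)^*=\ls_k,\qquad\psi\longmapsto\lambda_\psi\circ\alpha.
\]
If $\psi$ is in its kernel, then $\lambda_\psi\circ\varphi$ vanishes on $\Fil_4\ZAfw{k}$, and $\psi_2=0$ by Lemma~\ref{lem:symmetry}. Its rank is therefore at least the rank of $\psi\mapsto\psi_2$, which is at least $\dim\ls_k$ by Lemma~\ref{lem:lift}. Thus every linear form on $\Dtk$ which kills $U_k$ factors through $\alpha$. It follows that $\ker\alpha\subset U_k$, and so $\ker\alpha=0$.
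\end{proof}

The proof also shows that $\varphi$ is injective on $\Fil_4\ZAfw{k}$.

\begin{proof}[Proof of Main Theorem~\ref{main:classical}]
The map $\beta_k=\pi_{\mathcal A}\circ\beta_k^{\mathrm f}$ is surjective, and the $k/2-2$ elements $H_{r,s}$ span its source. It remains to bound $\dim\Dtk=\dim U_k+\dim\ls_k$. Since $P_{r,s}=P_{s,r}$, we have $\dim U_k\leq\lfloor(k-2)/4\rfloor$. An element of $\ls_k$ is the product of $\prod_{i<j}(X_i-X_j)$ and a translation-invariant symmetric polynomial of degree $k-5$. The translation-invariant symmetric polynomials form a polynomial ring on generators of degrees $2$ and $3$, so $\dim\ls_k=\lfloor(k-2)/6\rfloor$. Hence
\[
 \dim\Dtk\leq\Bigl\lfloor\frac{k-2}{4}\Bigr\rfloor+\Bigl\lfloor\frac{k-2}{6}\Bigr\rfloor=\frac k2-2-\dim\mathcal S_k .
\]
The last equality holds for $k=4,6,\ldots,14$, and both of its sides grow by $5$ when $k$ grows by $12$.
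\end{proof}

\begin{ex}
For $k=6$ we have $\ls_6=0$, and the solution of \eqref{eq:double-shuffle} is
\[
 F=p_3\bigl(\tfrac12Y^4-XY^3+\tfrac12X^2Y^2+X^3Y-\tfrac12X^4\bigr),\qquad p_3=\zzf3^2 .
\]
Then \eqref{eq:F} gives $Q=-\frac32p_3XY(Y-X)(2Y-X)$ in this weight, so $\zaf{4,1,1}=-\frac32p_3$. From \eqref{eq:triple} and \eqref{eq:H} we get $\zaf{3,2,1}=3p_3$ and $\zaf{2,1,2,1}=\frac92p_3$.
\end{ex}

\end{document}
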